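\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf On Bowditch's question for the four-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that the four-punctured sphere group has uncountably many non-Fuchsian type-preserving representations into $PSL(2,\mathbb R)$ under which all non-peripheral simple closed curves are hyperbolic. The representations are explicit, and come from the thrice-punctured sphere group by opening a fourth puncture at an irrational point. The main tool is one identity for traces of $2\times2$ matrices.
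\end{abstract}

\section{Introduction}

Let $\Sigma_{g,n}$ be an oriented surface of genus $g$ with $n\geqslant1$ punctures and negative Euler characteristic. A representation $\rho:\pi_1(\Sigma_{g,n})\rightarrow PSL(2,\mathbb R)$ is \emph{type-preserving} if the loops around the punctures have parabolic images, \emph{non-elementary} if its image is Zariski-dense, and \emph{Fuchsian} if it is discrete and faithful. A type-preserving representation has an integer invariant $e(\rho),$ its \emph{relative Euler class} \cite{G1}. A simple closed curve is \emph{non-peripheral} if it bounds neither a disk nor a once-punctured disk.

Under a Fuchsian type-preserving representation, all non-peripheral simple closed curves are hyperbolic. Bowditch \cite[Question C]{Bo} asked whether any other non-elementary type-preserving representation has this property. For closed surfaces, March\'e and Wolff \cite{MW} related the question to Goldman's conjecture on the ergodicity of the mapping class group action. For punctured surfaces, the first examples were found by Yang \cite[Theorem 1.1]{Y}, and our purpose is to give an elementary proof of his result.

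\begin{theorem}[Yang]\label{main}
For each $k\in\{1,-1\},$ the group $\pi_1(\Sigma_{0,4})$ has uncountably many pairwise non-conjugate type-preserving representations $\rho$ into $PSL(2,\mathbb R)$ such that $e(\rho)=k,$ $\rho$ is non-elementary and not Fuchsian, and $\rho([\gamma])$ is hyperbolic for every non-peripheral simple closed curve $\gamma.$
\end{theorem}

We know of three earlier proofs. Yang's uses the lengths coordinates of Kashaev and Penner, and propagates certain inequalities through the Farey tree of triangulations. A shorter one, due to the referee of \cite{Y} and presented in its Appendix B, passes by trace coordinates to the cubic surface $x^2+y^2+z^2+xyz=4$ and applies Goldman's study \cite{G2} of the modular group action on it. More recently, Ryu \cite{R} extended the theorem to all punctured surfaces of Euler characteristic at most $-2,$ building on the work of Ryu and Yang \cite{RY} on the components of the representation space and on products in the universal cover of $PSL(2,\mathbb R).$

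Our method is to write down one family $\rho_t,$ $t\geqslant0,$ and to check it directly. For $t>0,$ three punctures are sent to positive parabolic elements and the fourth to a negative one. A non-peripheral simple closed curve encloses the fourth puncture and one other, so its image is a product of two parabolic elements of opposite signs. Such a product is hyperbolic unless the factors have the same fixed point. To exclude this, we let $t$ go to $0,$ where the fourth puncture closes up and $\rho_t$ becomes the integral holonomy of the thrice-punctured sphere. The fixed point of the fourth puncture stays at an irrational number, while the other fixed point becomes rational. So the two differ for generic $t.$

The closest earlier argument is Ryu's, which also treats elliptic and parabolic curves separately. The sign pattern is that of \cite{Y,R}, and the dependence of a product of two parabolic elements on their signs is well known (see \cite{RY}). Transcendental parameters were used in a similar way by Mann \cite{M} for the simple loop conjecture. What we believe to be new is the degeneration at $t=0.$ It deals with all curves at once, and removes the need for coordinates on the character space, for the mapping class group, and for any knowledge of connected components. Unlike Ryu's proof, ours is specific to $\Sigma_{0,4}.$

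Section \ref{Sec:2} contains the trace identity, Section \ref{Sec:3} the family $\rho_t,$ and Section \ref{Sec:4} the proof of Theorem \ref{main}.

\section{A trace formula for parabolic elements}\label{Sec:2}

Let $e_1,e_2$ be the standard basis of $\mathbb R^2.$ For a non-zero vector $v$ and $s\in\mathbb R,$ define $T(v,s)\in SL(2,\mathbb R)$ by
$$T(v,s)u=u+s\det(v,u)\,v.$$
Then $T(e_1,s)=\left[\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right]$ and $MT(v,s)M^{-1}=T(Mv,s)$ for $M\in SL(2,\mathbb R).$ Hence the $T(v,s)$ are exactly the elements of trace $2.$ If $s\neq0,$ then $T(v,s)$ is parabolic and $\mathbb Rv$ is its only invariant line. We call it \emph{positive} or \emph{negative} according to the sign of $s.$ Conjugation in $SL(2,\mathbb R)$ preserves this sign.

\begin{lemma}\label{trace}
For every $2\times2$ matrix $M,$
\begin{equation}\label{tr1}
\tr\big(T(v,s)M\big)=\tr M+s\det(v,Mv).
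\end{equation}
In particular,
\begin{equation}\label{tr2}
\tr\big(T(v,s)T(w,r)\big)=2-rs\det(v,w)^2.
\end{equation}
\end{lemma}

\begin{proof}
The difference $T(v,s)M-M$ is the map $u\mapsto s\det(v,Mu)\,v,$ whose trace is $s\det(v,Mv).$ For (\ref{tr2}), substitute $T(w,r)v=v-r\det(v,w)\,w$ in (\ref{tr1}).
\end{proof}

\section{A family of representations}\label{Sec:3}

Write $\pi_1(\Sigma_{0,4})=\langle a,b,c,d\ |\ abcd\rangle,$ where the generators go counterclockwise around the four punctures. Let $\xi=(1+\sqrt5)/2,$ so that $\xi^2-\xi=1,$ and let $v=\xi e_1+e_2.$ For $t\geqslant0,$ put $\tau=t/(5+t)$ and
$$A=T(e_1,1)=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad B=T(e_2,4+t)=\begin{bmatrix}1&0\\-4-t&1\end{bmatrix},$$
$$D=T(v,-\tau),\qquad C=-(DAB)^{-1}.$$
Then $ABCD=-I,$ so sending $a,b,c,d$ to $\pm A,\pm B,\pm C,\pm D$ defines a representation $\rho_t:\pi_1(\Sigma_{0,4})\rightarrow PSL(2,\mathbb R).$

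\begin{lemma}\label{signs}
For $t>0,$ the matrices $A,B,C$ are positive parabolic and $D$ is negative parabolic, so $\rho_t$ is type-preserving. For $t=0,$ the matrices $A,B,C$ are parabolic with integer entries, and $D=I.$
\end{lemma}

\begin{proof}
Only $C$ needs an argument. From $AB=\left[\begin{smallmatrix}-3-t&1\\-4-t&1\end{smallmatrix}\right]$ we get
\begin{equation}\label{AB}
\tr(AB)=-2-t,\qquad \det(v,ABv)=-1-(4+t)(\xi^2-\xi)=-(5+t).
\end{equation}
By (\ref{tr1}), $\tr(DAB)=-2-t+\tau(5+t)=-2.$ Hence $\tr C=2,$ say $C=T(w,r).$ Since $CD=-(AB)^{-1}$ has trace $2+t,$ formula (\ref{tr2}) gives $r\tau\det(v,w)^2=t.$ Thus $r>0$ when $t>0.$ When $t=0,$ we have $C=\left[\begin{smallmatrix}-1&1\\-4&3\end{smallmatrix}\right].$
\end{proof}

We recall the definition of the relative Euler class (\cite[Section 3]{G1}, \cite[Section 2.1]{RY}). The universal cover of $PSL(2,\mathbb R)$ acts on the universal cover $\mathbb R$ of the projective line. Its center is generated by the unit translation $z,$ which projects to $-I\in SL(2,\mathbb R).$ Each parabolic element has a unique lift with a fixed point in $\mathbb R,$ and this lift projects to the representative of trace $2$ in $SL(2,\mathbb R).$ For a type-preserving $\rho,$ the product of these lifts of $\rho(a),\rho(b),\rho(c),\rho(d)$ is $z^{e(\rho)}.$

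\begin{lemma}\label{basic}
For $t>0,$ the representation $\rho_t$ is non-elementary, is not Fuchsian, and has $e(\rho_t)=\pm1.$
\end{lemma}

\begin{proof}
The powers of $A$ and of $B$ are Zariski-dense in the upper and the lower unipotent subgroups, which generate $SL(2,\mathbb R).$ So $\rho_t$ is non-elementary.

By (\ref{tr2}), $\tr(D^{-1}A)=2-\tau$ lies in $(1,2),$ so the image of $\rho_t$ contains an elliptic element. An elliptic element of a discrete group has finite order, while $\pi_1(\Sigma_{0,4})$ is torsion-free. So $\rho_t$ is not Fuchsian.

Since $A,B,C,D$ have trace $2$ and product $-I,$ the integer $e(\rho_t)$ is odd. Each of the four lifts commutes with $z$ and has a fixed point, so it moves every point of $\mathbb R$ by less than $1.$ Applying their product to a fixed point of the last factor gives $|e(\rho_t)|<3.$
\end{proof}

\section{Bowditch's question}\label{Sec:4}

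\begin{proposition}\label{hyp}
If $t>0$ is transcendental, then $\rho_t([\gamma])$ is hyperbolic for every non-peripheral simple closed curve $\gamma$ on $\Sigma_{0,4}.$
\end{proposition}

\begin{proof}
The curve $\gamma$ cuts the sphere into two disks with two punctures each. Take the disk containing the puncture of $d.$ Its boundary, oriented counterclockwise, is homotopic to a product of counterclockwise loops around its two punctures. So, up to conjugation and inversion, $[\gamma]=d\,hxh^{-1}$ for some $x\in\{a,b,c\}$ and $h\in\pi_1(\Sigma_{0,4}).$ Therefore
$$\rho_t([\gamma])=\pm DP,\qquad P=WXW^{-1},$$
where $X$ is one of $A,B,C,$ and $W$ is a word in $A,B,C,D$ and their inverses. The choice of $X$ and the word do not depend on $t.$

By Lemma \ref{signs}, $P$ is positive parabolic and $D$ is negative parabolic. So (\ref{tr2}) gives $\tr(DP)\geqslant2,$ and it remains to exclude equality. By (\ref{tr1}),
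$$\tr(DP)=2-\tau f(t),\qquad\text{where } f(t)=\det(v,Pv).$$
Now regard $t$ as a variable. The entries of $A,B,C,D$ and of their inverses lie in the ring $\mathbb Q(\xi)\big[t,\frac1{5+t}\big],$ and hence so does $f.$ At $t=0,$ Lemma \ref{signs} shows that $P$ is a parabolic matrix with integer entries. Its only invariant line, the kernel of $P-I,$ is then rational, so it is not $\mathbb Rv.$ Thus $f(0)\neq0.$ A non-zero rational function with algebraic coefficients has only algebraic zeros, so $f(t)\neq0$ for transcendental $t,$ and $\tr(DP)>2.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are uncountably many transcendental $t>0.$ By Lemmas \ref{signs} and \ref{basic} and Proposition \ref{hyp}, each of these $\rho_t$ has the required properties for one value of $k.$ Conjugation by $\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ reverses the orientation of the projective line, so it changes the sign of the relative Euler class, and it preserves the other properties. This gives the other value of $k.$ Different values of $t$ give non-conjugate representations, because $|\tr\rho_t(ab)|=2+t.$
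\end{proof}

\begin{remark}
The same argument shows that the examples are generic among representations with these signs, as is known from \cite{Y,R}. Let $A,B,C$ be any positive parabolic matrices and $D$ any negative one, with $ABCD=-I.$ By (\ref{tr2}), $\tr(AB)=-\tr(CD)\leqslant-2.$ So after a conjugation, $A=T(e_1,1)$ and $B=T(e_2,4+t)$ with $t\geqslant0.$ Leave aside the degenerate cases $t=0$ and $De_1=e_1.$ Then $D$ fixes $v=\xi e_1+e_2$ for some real $\xi,$ and the calculation (\ref{AB}) shows that
$$D=T\big(v,-t/q(t)\big),\qquad q(t)=1+(4+t)(\xi^2-\xi)>0.$$
If $\xi$ is irrational, then $q(0)=(2\xi-1)^2\neq0,$ and the proof of Proposition \ref{hyp} applies, with $q(t)$ in place of $5+t,$ whenever $t$ is transcendental over $\mathbb Q(\xi).$ Hence all non-peripheral simple closed curves are hyperbolic for Lebesgue almost every $(t,\xi)$ in the region $t>0,$ $q(t)>0.$
\end{remark}

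\end{document}
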